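\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,tikz-cd,enumitem}
\usepackage{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\ccA}{\mathcal{A}}
\newcommand{\ccE}{\mathcal{E}}
\newcommand{\ccH}{\mathcal{H}}
\newcommand{\ccI}{\mathcal{I}}
\newcommand{\ccK}{\mathcal{K}}
\newcommand{\ccL}{\mathcal{L}}
\newcommand{\ccN}{\mathcal{N}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\ffA}{\mathfrak{A}}
\newcommand{\ffB}{\mathfrak{B}}
\newcommand{\ffC}{\mathfrak{C}}
\newcommand{\ffM}{\mathfrak{M}}
\newcommand{\ffP}{\mathfrak{P}}
\newcommand{\ffT}{\mathfrak{T}}
\newcommand{\Pic}{\mathfrak{Pic}}
\newcommand{\RS}{\bbR\mathfrak{S}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Db}{\mathcal{D}^b_{\mathrm{Coh}}}
\newcommand{\ev}{\mathrm{ev}}
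\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rder}{\mathbf{R}}
\newcommand{\oc}{\overline{c}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oQ}{\overline{\mathcal{Q}}}
\newcommand{\Gw}{\oM_{g,n}(\bbP^r,d)}
\newcommand{\Qm}{\oQ_{g,n}(\bbP^r,d)}
\newcommand{\RGw}{\bbR\Gw}
\newcommand{\RQm}{\bbR\Qm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\title{Derived fibres and push-forwards from stable maps to quasi-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kern, Mann, Manolache and Picciotto proved that the contraction from stable maps to quasi-maps to $\bbP^r$ pushes the derived structure sheaf forward to the derived structure sheaf. We give a short proof. We show that the derived fibre over a quasi-map depends only on its source curve and its base divisor. This reduces the theorem to quasi-maps of large degree near which both moduli spaces are smooth.
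\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\bf Statements of the main results.}
The aim of this paper is to give a simpler proof of the following theorem of Kern, Mann, Manolache and Picciotto.

\begin{theorem}[\cite{KMMP}]\label{thm:intro}
Let $r\geq 1$, $d\geq 0$ and $2g-2+n\geq 0$. Write $\RGw$ and $\RQm$ for the derived stacks of stable maps and of stable quasi-maps to $\bbP^r$.
\begin{enumerate}
\item Proposition \ref{prop:morphism} and Theorem \ref{thm:main}. Contracting rational tails defines a morphism of derived stacks
\[
\oc:\RGw\to\RQm,
\]
and the unit
\[
\ccO_{\RQm}\to\rder\oc_*\ccO_{\RGw}
\]
is an isomorphism in $\Db(\RQm)$.
\item Corollary \ref{cor:invariants}. Stable maps and quasi-maps to $\bbP^r$ have the same $G$-theoretic invariants.
\end{enumerate}
\end{theorem}

This range contains all positive $g,n,r,d$. For the two excluded pairs $(g,n)=(0,0)$ and $(0,1)$ there are no stable quasi-maps.

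The new ingredient is the next statement, which compares moduli spaces of different degrees.

\begin{theorem}[see Theorem \ref{thm:fibres}]\label{thm:intro,fibres}
If two stable quasi-maps to $\bbP^r$, of any degrees, have the same pointed source curve and the same base divisor, then the derived fibres of $\oc$ over them are equivalent.
\end{theorem}

The reason is that the fibre only sees the vector bundle $H^{\oplus r+1}$ of a quasi-map $(X,H,u)$, together with its section $u$, near the base points. At a base point of multiplicity $e$ this section is $(z^e,0,\dots,0)$ in a suitable frame.

Theorem \ref{thm:intro} follows quickly. By base change and Nakayama's lemma, we have to show that every derived fibre $F$ of $\oc$ satisfies $\rder\Gamma(F,\ccO_F)=\bbC$. By Theorem \ref{thm:intro,fibres} we may keep the curve and the base divisor, and replace the map by one of large degree on every component. Near the new quasi-map and its fibre there are no obstructions. There $\oc$ is a proper birational morphism of smooth Deligne--Mumford stacks, and the assertion is classical.

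The proof in \cite{KMMP} ends with the same classical fact, and most of the work lies in reaching it. The authors twist by an auxiliary divisor, label base points \'etale locally, and build two new smooth stacks by means of mixed stability conditions. They cut out the moduli spaces in these stacks by compatible sections of vector bundles. They then prove that the morphism between the new stacks is proper (and, in the first arXiv version, projective on coarse spaces). Theorem \ref{thm:intro,fibres} replaces all of these steps. The smooth stacks that we use are open in the usual moduli spaces, so properness is already known. No result of \cite{KMMP} is used below.
\\

{\bf Outline of the paper.}

Conventions are fixed in \S\ref{sec:notation}, and \S\ref{sec:moduli} recalls the two derived moduli spaces.

In \S\ref{sec:contraction} we define $\oc$ (see Proposition \ref{prop:morphism}).

In \S\ref{sec:fibres} we describe its derived fibres and compare them (see Theorem \ref{thm:fibres}).

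In \S\ref{sec:main} we treat unobstructed quasi-maps (see Proposition \ref{prop:unobstructed}) and deduce the main theorem.
\\

{\bf Historical note.}
The spaces $\Qm$ are due to Marian--Oprea--Pandharipande \cite{MOP}, and were generalised in \cite{CK,CKM}. The equality of virtual cycles under the classical contraction was proved by localisation in \cite[Theorem 3]{MOP}. Manolache \cite{Ma12} reproved it with her virtual push-forward theorem, which also gives a conservation of number principle for virtually smooth families. Our reduction to fibres is in the same spirit.

Contractions of rational tails in families appear in \cite[\S 7]{PR}, \cite{To} and \cite[\S 2]{Ma14}, and \S\ref{sec:contraction} only rearranges known ideas. Recording the contracted bundle by a morphism out of the direct image sheaf comes from \cite{PR,Ma14}. Obtaining it as a determinant goes back to J.~Li's argument for the genus zero graph space in \cite{LLY}. The derived contraction was first constructed in \cite{KMMP}, and Cobos Rabano \cite{Co} studies the classical one for toric targets.

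Another way to compare the two theories is to cross the walls between them one at a time. Zhang--Zhou \cite{ZZ} prove a $K$-theoretic wall-crossing formula for general GIT quotients, and Stephens \cite{St} constructs stacks of semistable quasi-maps to $\bbP^r$ on the walls. It is a familiar feature of wall-crossing formulae that the contribution of a base point does not depend on the rest of the quasi-map. Theorem \ref{thm:intro,fibres} is a statement of this kind about derived stacks.
\\

{\bf Virtual structure sheaves.}
Let $\bbR Y$ be a quasi-smooth derived Deligne--Mumford stack of finite type, with truncation $j:Y\to\bbR Y$. By d\'evissage, $j_*:G_0(Y)\to G_0(\bbR Y)$ is bijective. The class corresponding to $[\ccO_{\bbR Y}]$ is
\[
\ccO_Y^{\vir}=\sum_i(-1)^i[\ccH^{-i}(\ccO_{\bbR Y})].
\]
It agrees with Lee's virtual structure sheaf \cite{Lee} for the induced obstruction theory (see \cite[\S 5]{MR}). For $Y=\Gw$ or $Y=\Qm$, the $G$-theoretic invariants are the numbers
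\begin{equation}\label{eq:invariants}
\chi\Bigl(Y,\ \ccO_Y^{\vir}\otimes\bigotimes_{i=1}^n\ev_i^*\gamma_i\otimes\bbL_i^{\otimes a_i}\Bigr),
\end{equation}
where $\gamma_i\in K^0(\bbP^r)$, the $a_i$ are integers, and $\bbL_i$ is the cotangent line at the $i$-th marking.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{sec:notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{itemize}
\item The ground field is $\bbC$, and a point of a stack means a $\bbC$-point. Our moduli stacks are locally of finite type, so their open substacks are determined by their points.
\item We fix $g,n,r$ with $2g-2+n\geq0$ and $r\geq1$. The degree is allowed to vary.
\item $\ffM$ is the stack of prestable curves of genus $g$ with $n$ markings. It is smooth, and smooth curves are dense in it. We omit the markings from the notation, and write $\omega_C^{\log}$ for the dualising sheaf twisted by them.
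\item $\Pic$ is the stack of pairs $(C,L)$, with $C$ in $\ffM$ and $L$ a line bundle of any degree. It is smooth over $\ffM$. Its universal curve and line bundle are $\pi:\ffC\to\Pic$ and $\ccL$. We keep the names of universal objects after base change.
\item Pull-backs of complexes are derived, and $\times^h$ is the homotopy fibre product.
\item For a complex $\ccE$ on a derived stack $Y$, we write $\Gamma(Y,\ccE)$ for the \emph{space} of sections $\operatorname{Map}(\ccO_Y,\ccE)$, and $\rder\Gamma(Y,\ccE)$ for the complex. If $\ccE$ is perfect, $\bbV(\ccE)$ is the derived stack $(S\to Y)\mapsto\Gamma(S,\ccE_S)$.
\item $\Db(Y)$ is the category of complexes with bounded coherent cohomology.
\item For an effective Cartier divisor $B$, the canonical section of $\ccO(B)$ is $1_B$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derived moduli of stable maps and quasi-maps}\label{sec:moduli}
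%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Rational tails}

\begin{definition}
Let $C$ be a point of $\ffM$. Remove, as long as possible, an unmarked smooth rational component which meets the remaining curve in a single point. The curve $\wh C\subset C$ which is left is the \emph{core} of $C$. The connected components $T_i$ of the closure of $C\setminus\wh C$ are the \emph{rational tails}.
\end{definition}

The core is well defined because $2g-2+n\geq0$. Each $T_i$ is an unmarked tree of rational curves, attached at a smooth unmarked point $p_i$ of $\wh C$. Collapsing each $T_i$ to $p_i$ gives the \emph{contraction} $k:C\to\wh C$. A curve has no tails exactly when $\omega^{\log}$ has non-negative degree on all of its components. This condition is open, since the curves with a tail form a boundary divisor of $\ffM$.

\subsection{Stable maps and quasi-maps as sections}
Put
\[
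\RS\coloneqq\bbV(\rder\pi_*\ccL^{\oplus r+1})\to\Pic.
\]
By base change, its space of points over $S\to\Pic$ is $\Gamma(\ffC_S,\ccL_S^{\oplus r+1})$. This is the derived form, used in \cite{KMMP}, of the moduli of sections of Chang--Li \cite{CL}. Locally $\rder\pi_*\ccL$ is a complex of vector bundles in degrees $0$ and $1$. So $\RS$ is locally the derived zero locus of a section of a vector bundle on a smooth stack, that is, it is quasi-smooth. Over the open substack of $\Pic$ where $H^1(C,L)=0$, it is an ordinary vector bundle.

\begin{definition}\label{def:stability}
For a point $(C,L,s)$ of $\RS$, consider the following condition on an irreducible component $D$ of $C$:
\begin{equation}\label{eq:S}
\deg L|_D>0\quad\text{or}\quad\deg\omega_C^{\log}|_D>0.\tag{S}
\end{equation}
\begin{enumerate}
\item The point is a \emph{stable map} if $s$ vanishes nowhere and all components satisfy \eqref{eq:S}.
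\item It is a \emph{stable quasi-map} if $C$ has no tails, $s$ vanishes only at finitely many smooth unmarked points, and all components satisfy \eqref{eq:S}. The zero scheme $B$ of $s$ is then an effective Cartier divisor, called the \emph{base divisor}.
\end{enumerate}
These conditions define open substacks $\bbR\oM$ and $\bbR\oQ$ of $\RS$. Their parts of degree $d$ are $\RGw$ and $\RQm$.
\end{definition}

In both cases $L$ has non-negative degree on every component. So these are the usual stability conditions: $\omega_C^{\log}\otimes L^{\otimes3}$ is ample, respectively $\omega_C^{\log}\otimes L^{\otimes\epsilon}$ is ample for all rational $\epsilon>0$. The truncations $\Gw$ and $\Qm$ are proper Deligne--Mumford stacks (see \cite{BM} and \cite{MOP}, or \cite[Theorem 7.1.6]{CKM}).

\begin{remark}
The derived stack of maps from the universal curve over $\ffM$ to $B\bbC^*$ has relative tangent complex $\rder\pi_*\ccO[1]$. It is therefore smooth, and equal to $\Pic$. Hence $\RS$ is the derived stack of maps to $[\bbA^{r+1}/\bbC^*]$. As $\bbP^r$ is open in this quotient, $\RGw$ is also the derived enhancement of \cite{STV}.
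\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The contraction morphism}\label{sec:contraction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We contract first the curve, then the line bundle, and then the sections. The first two steps involve only classical stacks.

\subsection{Construction of the morphism $k:\ffC\to\wh\ffC$}

We use stabilisation (see \cite{Kn} and \cite[Chapter X, \S 6]{ACG}). It says that a family of prestable $m$-pointed curves with $2g-2+m>0$ has a morphism $k$ to a family of stable curves, which is the map to the stable model on each fibre and satisfies $k_*\ccO=\ccO$.

\begin{lemma}\label{lem:curve}
There are a family of prestable pointed curves $\wh\pi:\wh\ffC\to\Pic$ and a morphism $k:\ffC\to\wh\ffC$ over $\Pic$, with $k_*\ccO=\ccO$, which is the contraction on every fibre. The attaching points of the tails form a closed subset $Z\subset\wh\ffC$, and $k$ is an isomorphism over its complement.
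\end{lemma}
\begin{proof}
Work \'etale locally near a point $t$ of a smooth atlas of $\Pic$. Add three general markings on each component of the core of the fibre at $t$, and extend them to sections. Let $k$ be the stabilisation with respect to all the markings, and then forget the added ones. The locus $Z$ where $k$ has positive-dimensional fibres is closed. Since $k_*\ccO=\ccO$, the morphism $k$ is an isomorphism away from $Z$.

Over $t$, the target of $k$ has no tails, and $Z$ avoids its nodes and markings. Both conditions are open on the base, and together they say that $k$ is the contraction. This solves the problem near $t$. Any solution is the topological quotient of $\ffC$ which collapses the tails, equipped with the sheaf $k_*\ccO$. It is thus unique up to a unique isomorphism. Solutions are preserved by flat base change, so the local ones glue.
\end{proof}

\subsection{Construction of the line bundle $\wh\ccL$}

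Let $\ffP\subset\Pic$ be the open substack over which $\rder^1k_*\ccL$ vanishes. Its points are the pairs $(C,L)$ with $H^1(T_i,L|_{T_i})=0$ for every tail. This holds if $L$ is globally generated, because $H^1(T_i,\ccO)=0$. Thus $\bbR\oM$ lies over $\ffP$. Over $\ffP$ we have $k_*\ccL=\rder k_*\ccL$. The formation of this complex commutes with base change, since $\ffC$ and $\wh\ffC$ are both flat over the base.

\begin{lemma}\label{lem:bundle}
Over $\ffP$ there are a line bundle $\wh\ccL$ on $\wh\ffC$ and a morphism
\[
\alpha:k_*\ccL\to\wh\ccL
\]
which is an isomorphism away from $Z$. Moreover:
\begin{enumerate}
\item Such a pair $(\wh\ccL,\alpha)$ is unique up to a unique isomorphism, and this remains true after any smooth base change.
\item Let $(C,L)$ be a point of $\ffP$, and put $e_i=\deg L|_{T_i}$. The identification given by $\alpha$ away from the $p_i$ extends to an isomorphism
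\[
L|_{\wh C}\Bigl(\sum e_ip_i\Bigr)\cong\wh L.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The base is smooth and $Z$ avoids the nodes, so $\wh\ffC$ is smooth along $Z$. The subset $Z$ has finite fibres over the base and is empty over the dense locus of smooth curves. So it has codimension at least $2$, and sections of a line bundle extend uniquely across it. This gives (1).

The coherent sheaf $k_*\ccL$ is invertible away from $Z$, and it is perfect along $Z$ by smoothness. Let $\wh\ccL\coloneqq\det(k_*\ccL)$ be its determinant in the sense of \cite{KnM}. Away from $Z$ we have $k_*\ccL=\wh\ccL$. Extending sections across $Z$ turns this identification into $\alpha$.

Determinants commute with base change, so $\wh L=\det\rder k_*L$. Apply $\rder k_*$ to the exact sequence
\begin{equation}\label{eq:tails}
0\to\bigoplus_iL|_{T_i}(-p_i)\to L\to L|_{\wh C}\to0.
\end{equation}
Since $\chi(L|_{T_i}(-p_i))=e_i$ and $\det\ccO_{p_i}=\ccO_{\wh C}(p_i)$, multiplicativity of the determinant gives (2).
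\end{proof}

The pair $(\wh\ffC,\wh\ccL)$ defines a morphism $c:\ffP\to\Pic$, which preserves the degree.

\subsection{Construction of the morphism $\oc$}

Over $\ffP$ we have $\rder\pi_*\ccL=\rder\wh\pi_*k_*\ccL$, and base change gives $\rder\wh\pi_*\wh\ccL=c^*\rder\pi_*\ccL$. We define $\oc$ as the composite
\begin{equation}\label{eq:oc}
\RS|_{\ffP}=\bbV(\rder\wh\pi_*k_*\ccL^{\oplus r+1})\xrightarrow{\ \alpha\ }\bbV(\rder\wh\pi_*\wh\ccL^{\oplus r+1})=\ffP\times^h_{c,\Pic}\RS\to\RS.
\end{equation}
It sends a point $(C,L,s)$ to $(\wh C,\wh L,\wh s)$, where $\wh s$ is the image of $s|_{\wh C}$ under the inclusion $L|_{\wh C}\subset L|_{\wh C}(\sum e_ip_i)$. On the open substack of curves without tails, $\oc$ is the identity.

\begin{proposition}\label{prop:morphism}
The morphism \eqref{eq:oc} restricts to a proper morphism
\[
\oc:\RGw\to\RQm.
\]
For a stable map $(C,L,s)$, all the $e_i$ are positive, the base divisor of its image is $B=\sum e_ip_i$, and $L|_{\wh C}\cong\wh L(-B)$.
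\end{proposition}
\begin{proof}
Each tail has a component on which $\omega_C^{\log}$ has degree $-1$, so $e_i>0$ by \eqref{eq:S}. As $s$ vanishes nowhere, the zero scheme of $\wh s$ is $\sum e_ip_i$. Let $D$ be a component of $\wh C$. If a tail is attached to $D$, then $\deg\wh L|_D>0$. Otherwise the two degrees in \eqref{eq:S} are unchanged by the contraction. So the image is a stable quasi-map. The morphism is proper because its source and target are.
\end{proof}

\begin{remark}
In \cite{KMMP} the contracted bundle is $k_*\ccL(\delta\mathfrak D)$, for an effective divisor $\delta\mathfrak D$ supported on the tails. It is defined over an open substack of $\ffP$, and sections are transported along $\ccL\to\ccL(\delta\mathfrak D)$. By Lemma \ref{lem:bundle}(1), their morphism $\oc$ is the one above.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derived fibres}\label{sec:fibres}
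%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a stable quasi-map $\xi:\Spec\bbC\to\bbR\oQ$, we denote the derived fibre of $\oc$ by
\[
F_\xi\coloneqq\bbR\oM\times^h_{\bbR\oQ}\Spec\bbC.
\]
This section proves the following.

\begin{theorem}\label{thm:fibres}
Let $\xi=(X,H,u)$ and $\xi'=(X,H',u')$ be stable quasi-maps with the same pointed curve $X$ and the same base divisor $B$. Then $F_\xi\simeq F_{\xi'}$.
\end{theorem}

\subsection{Constructions}

Over $\ffP$, put
\[
\ccN\coloneqq\ccL\otimes k^*\wh\ccL^{-1},\qquad\ccI\coloneqq\rder k_*\ccN=k_*\ccL\otimes\wh\ccL^{-1}.
\]
Then $\alpha$ becomes a morphism $\iota:\ccI\to\ccO_{\wh\ffC}$, which is an isomorphism away from $Z$.

Fix $\xi=(X,H,u)$, and regard $u$ as a section of the vector bundle $E\coloneqq H^{\oplus r+1}$. Let $\ffT_H$ be the derived fibre of $c:\ffP\to\Pic$ over $(X,H)$. Over $\ffT_H$ the contracted curve is $X\times\ffT_H$, the bundle $\wh\ccL$ is pulled back from $H$, and
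\[
\ccL^{\oplus r+1}=\ccN\otimes k^*E.
\]

Let $G_\xi$ be the derived fibre of \eqref{eq:oc} over $\xi$. It contains $F_\xi$ as the open substack of stable maps. By \eqref{eq:oc} and base change along $\wh\pi$, it is the stack over $\ffT_H$ which assigns to a derived affine scheme $S\to\ffT_H$ the homotopy fibre
\begin{equation}\label{eq:G}
G_\xi(S\to\ffT_H)=\operatorname{hofib}_u\Bigl(\Gamma(X\times S,\ccI_S\otimes E)\xrightarrow{\ \iota\ }\Gamma(X\times S,E)\Bigr).
\end{equation}

\subsection{Properties}

We first show that $\ffT_H$ and $\iota$ do not depend on $H$.

\begin{lemma}\label{lem:twist}
For line bundles $H$ and $H'$ on $X$, there is an equivalence $\ffT_H\simeq\ffT_{H'}$ which identifies the universal curves with their contractions to $X$, the line bundles $\ccN$, and the morphisms $\iota:\rder k_*\ccN\to\ccO$.
\end{lemma}
\begin{proof}
The equivalence is the twist by $k^*(H'\otimes H^{-1})$. We define it on classical smooth stacks and then pass to derived fibres.

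Let $\ffB\coloneqq\Pic\times_\ffM\Pic$, which is smooth over $\Pic$ by the first projection. Its base change $\ffA\coloneqq\ffP\times^h_{c,\Pic}\ffB$ is smooth over $\ffP$, hence classical. It parametrises triples $(C,L,A)$ with $(C,L)$ in $\ffP$ and $A$ a line bundle on $\wh C$. For every $A$ on $X$, the derived fibre of $\ffA\to\ffB$ over $(X,H,A)$ is $\ffT_H$.

Since $k^*A$ is trivial on the tails,
\[
\tau(C,L,A)\coloneqq(C,L\otimes k^*A,A)
\]
is an automorphism of $\ffA$. Let $\ccA$ be the universal line bundle $A$. Both $\tau^*\alpha$ and $\alpha\otimes\ccA$ are morphisms from $k_*(\ccL\otimes k^*\ccA)=k_*\ccL\otimes\ccA$ to a line bundle, and both are isomorphisms away from $Z$. Lemma \ref{lem:bundle}(1) gives an isomorphism $\tau^*\wh\ccL\cong\wh\ccL\otimes\ccA$ which identifies them.

It follows that $\tau$ preserves $k$, $\ccN$ and $\iota$, and that it covers the automorphism $(X,H,A)\mapsto(X,H\otimes A,A)$ of $\ffB$. Now take derived fibres, with $A=H'\otimes H^{-1}$.
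\end{proof}

Next we show that stability can be tested near $B$.

\begin{lemma}\label{lem:stability}
Let $U\subset X$ be an open subset containing $B$. A point $(C,L,s)$ of $G_\xi$ lies in $F_\xi$ if and only if
\begin{enumerate}[label=(\roman*)]
\item all the tails are attached at points of $U$,
\item $s$ has no zero on $k^{-1}(U)$, and
\item the components of the tails satisfy \eqref{eq:S}.
\end{enumerate}
\end{lemma}
\begin{proof}
A stable map satisfies (ii) and (iii) by definition, and (i) by Proposition \ref{prop:morphism}. Conversely, assume (i)--(iii). Outside $k^{-1}(U)$ we have $s=u$, so $s$ has no zero at all. Let $D$ be a component of the core $X$. If a tail is attached to $D$, then $\deg\omega_C^{\log}|_D>\deg\omega_X^{\log}|_D\geq0$. Otherwise \eqref{eq:S} holds for $D$ in $(C,L,s)$ because it holds for $D$ in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
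Put $E'=(H')^{\oplus r+1}$. As $B$ is the zero scheme of $u$, the section $u$ is the image of $1_B$ under the inclusion of a subbundle $\ccO_X(B)\subset E$. The same holds for $u'$ and $E'$. Choose an affine open $U\supset B$ on which both quotient bundles are trivial. Both inclusions split over $U$, so both $(E,u)|_U$ and $(E',u')|_U$ are isomorphic to $\bigl(\ccO_U(B)\oplus\ccO_U^{\oplus r},(1_B,0)\bigr)$. We obtain an isomorphism
\[
\varphi:E|_U\to E'|_U\quad\text{with}\quad\varphi(u)=u'.
\]

Identify $\ffT_H$ with $\ffT_{H'}$ by Lemma \ref{lem:twist}. Let $\ffT^U$ be the substack where all tails are attached in $U$. It is open, because $Z$ is closed and $X\setminus U$ is proper. By Lemma \ref{lem:stability}, both $F_\xi$ and $F_{\xi'}$ lie over $\ffT^U$.

For $S\to\ffT^U$, the open subsets $U\times S$ and $(X\times S)\setminus Z_S$ cover $X\times S$, and the cone of $\iota$ vanishes on the second one. By Mayer--Vietoris, the cone of $\iota\otimes E$ has the same cohomology on $X\times S$ as on $U\times S$. So the square of restrictions
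\[
\begin{tikzcd}
\Gamma(X\times S,\ccI_S\otimes E)\ar[r,"\iota"]\ar[d]&\Gamma(X\times S,E)\ar[d]\\
\Gamma(U\times S,\ccI_S\otimes E)\ar[r,"\iota"]&\Gamma(U\times S,E)
\end{tikzcd}
\]
is homotopy cartesian. Over $\ffT^U$ we may therefore replace $X$ by $U$ in \eqref{eq:G}, naturally in $S$. The same is true for $\xi'$. Hence $\varphi$ induces an equivalence
\[
G_\xi|_{\ffT^U}\simeq G_{\xi'}|_{\ffT^U}.
\]

On points, this equivalence keeps the curve $C$ and the line bundle $N=L\otimes k^*H^{-1}$. On $k^{-1}(U)$ it transforms $s$ by the isomorphism $1\otimes k^*\varphi:N\otimes k^*E\to N\otimes k^*E'$. So it preserves condition (ii) of Lemma \ref{lem:stability}. It preserves (iii) because $L$ and $N$ have the same degree on each component of a tail. Thus it identifies the open substacks $F_\xi$ and $F_{\xi'}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem}\label{sec:main}
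%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \S\ref{subsec:general} we record two standard facts on push-forwards. In \S\ref{subsec:unobstructed} we apply them where the moduli spaces are smooth, and in \S\ref{subsec:pushforward} we reduce to that case.

\subsection{Two general lemmas}\label{subsec:general}

\begin{lemma}\label{lem:nakayama}
Let $f:Y\to Y'$ be a proper morphism of separated quasi-smooth derived Deligne--Mumford stacks of finite type. Then $\rder f_*\ccO_Y$ lies in $\Db(Y')$. The unit $\ccO_{Y'}\to\rder f_*\ccO_Y$ is an isomorphism if and only if, for every point $y$ of $Y'$ with derived fibre $Y_y$, the unit $\bbC\to\rder\Gamma(Y_y,\ccO)$ is an isomorphism.
\end{lemma}
\begin{proof}
In characteristic zero, $\rder f_*$ has finite cohomological dimension and commutes with arbitrary derived base change \cite[\S 1.4]{DG}. On the truncations, the higher direct images of a coherent sheaf under a proper morphism are coherent \cite{Ol}. By quasi-smoothness $\ccO_Y$ and $\ccO_{Y'}$ have bounded coherent cohomology. Filtering $\ccO_Y$ by its cohomology sheaves gives the first assertion.

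Let $\ccK\in\Db(Y')$ be the cone of the unit. By base change, $y^*\ccK$ is the cone of $\bbC\to\rder\Gamma(Y_y,\ccO)$. If $\ccK=0$, all these cones vanish. Otherwise let $\ccH^m(\ccK)$ be the highest non-zero cohomology sheaf. Its ordinary fibre at $y$ is $H^m(y^*\ccK)$, and by Nakayama's lemma this is non-zero for some $y$.
\end{proof}

The second lemma rests on the rationality of quotient singularities (see \cite{Hi} and \cite[Theorem 5.10 and Proposition 5.15]{KoM}). We use it in the following form. If $V$ is \'etale locally the quotient of a smooth variety by a finite group, for instance if $V$ is smooth, then every proper birational morphism $\rho$ from a smooth variety to $V$ satisfies $\rder\rho_*\ccO=\ccO_V$.

\begin{lemma}\label{lem:birational}
Let $f:Y\to Y'$ be a proper morphism of smooth Deligne--Mumford stacks of finite type. Assume that $f$ is an isomorphism over a dense open substack of $Y'$ whose preimage is dense in $Y$. Then $\ccO_{Y'}\to\rder f_*\ccO_Y$ is an isomorphism.
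\end{lemma}
\begin{proof}
The statement is \'etale local on $Y'$, so we may take $Y'$ to be a smooth affine variety. Then $Y$ is separated, and $f$ factors as $Y\xrightarrow{q}V\xrightarrow{h}Y'$ through its coarse moduli space \cite{KeM}. The space $V$ has finite quotient singularities, and $\rder q_*\ccO_Y=\ccO_V$ (see \cite[Lemmas 2.2.3 and 2.3.4]{AV}). The morphism $h$ is proper and birational. Chow's lemma \cite[Chapter 4]{Knu} and resolution of singularities give a proper birational morphism $\rho:\widetilde V\to V$ from a smooth variety. Applying rationality to $\rho$ and to $h\rho$, we get
\[
\rder f_*\ccO_Y=\rder h_*\ccO_V=\rder(h\rho)_*\ccO_{\widetilde V}=\ccO_{Y'}.\qedhere
\]
\end{proof}

\subsection{Unobstructed quasi-maps}\label{subsec:unobstructed}

\begin{proposition}\label{prop:unobstructed}
Let $\xi=(X,H,u)$ be a stable quasi-map with base divisor $B$. If $H^1(X,H(-B))=0$, then $\bbC\to\rder\Gamma(F_\xi,\ccO)$ is an isomorphism.
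\end{proposition}
\begin{proof}
We check the hypotheses of Lemma \ref{lem:birational} over a neighbourhood of $\xi$.

\smallskip
{\bf Smoothness.}
The quotient $H/H(-B)$ has finite support, so $H^1(X,H)=0$. Let $(C,L,s)$ be a point of $F_\xi$. By Proposition \ref{prop:morphism} we have $L|_X\cong H(-B)$. On a tail, $L|_{T_i}(-p_i)$ is a quotient of $\ccO_{T_i}(-p_i)^{\oplus r+1}$, so its $H^1$ vanishes. The sequence \eqref{eq:tails} now gives $H^1(C,L)=0$.

Remove from $\bbR\oQ$ the closed locus where $H^1$ of the line bundle is non-zero. Remove also the image of the corresponding locus of $\bbR\oM$, which is closed because $\oc$ is proper. We have just seen that $\xi$ remains. Let $\wh W$ be its connected component in what is left, and put $W=\oc^{-1}(\wh W)$. Both $W$ and $\wh W$ are open in a vector bundle over an open substack of $\Pic$. So they are classical and smooth over $\ffM$, and $\wh W$ is irreducible. The morphism $W\to\wh W$ is proper.

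\smallskip
{\bf Birationality.}
First, $W$ is not empty. Write $B=\sum e_ip_i$. The section $u/1_B$ of $H(-B)^{\oplus r+1}$ has no zero, so it defines a map $f:X\to\bbP^r$. At each $p_i$ attach a copy of $\bbP^1$, and extend $f$ by a degree $e_i$ cover of a line through $f(p_i)$. The result contracts to $\xi$, and it is stable by Lemma \ref{lem:stability} with $U=X$.

Let $W_0\subset W$ be the open substack of maps without tails, and let $\wh W_0\subset\wh W$ be the open substack of quasi-maps without base points. Proposition \ref{prop:morphism} gives $W_0=\oc^{-1}(\wh W_0)$. A stable quasi-map without base points is the same thing as a stable map without tails, and $\oc:W_0\to\wh W_0$ is the identity. As $W$ is smooth over $\ffM$, the substack $W_0$ is dense in $W$. In particular $\wh W_0$ is not empty, so it is dense in $\wh W$.

\smallskip
Lemma \ref{lem:birational} gives $\rder\oc_*\ccO_W=\ccO_{\wh W}$. The derived fibre of $W\to\wh W$ over $\xi$ is $F_\xi$, so Lemma \ref{lem:nakayama} gives the result.
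\end{proof}

\subsection{Derived push-forward}\label{subsec:pushforward}

\begin{theorem}\label{thm:main}
For every $d\geq0$, the unit
\[
\ccO_{\RQm}\to\rder\oc_*\ccO_{\RGw}
\]
is an isomorphism in $\Db(\RQm)$.
\end{theorem}
\begin{proof}
Let $\xi=(X,H,u)$ be a point of $\RQm$, with base divisor $B$. Choose a very ample line bundle $A$ on $X$ with $H^1(X,A)=0$. Two general sections $a_0,a_1$ of $A$ have no common zero. As $r\geq1$, we can form
\[
\xi'\coloneqq\bigl(X,\ A(B),\ (a_01_B,\,a_11_B,\,0,\dots,0)\bigr).
\]
This has base divisor $B$, and it is a stable quasi-map because $A(B)$ has positive degree on every component. Theorem \ref{thm:fibres} and Proposition \ref{prop:unobstructed} give isomorphisms of $\bbC$-algebras
\[
\rder\Gamma(F_\xi,\ccO)\simeq\rder\Gamma(F_{\xi'},\ccO)\simeq\bbC.
\]
Since $\xi$ was arbitrary, Lemma \ref{lem:nakayama} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:invariants}
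The truncation $t_0(\oc):\Gw\to\Qm$ satisfies
\[
t_0(\oc)_*\ccO^{\vir}_{\Gw}=\ccO^{\vir}_{\Qm}\quad\text{in }G_0(\Qm),
\]
and the invariants \eqref{eq:invariants} of the two spaces coincide.
\end{corollary}
\begin{proof}
The d\'evissage isomorphisms $j_*$ commute with proper push-forward, so the equality follows from Theorem \ref{thm:main}. The morphisms $k$ and $\alpha$ are isomorphisms near the markings. Hence $\ev_i\circ\oc=\ev_i$ and $\oc^*\bbL_i\cong\bbL_i$, and the projection formula gives the equality of the invariants.
\end{proof}

\end{document}
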